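\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\meV}{{\rm meV}}

\begin{document}

\title{Non-standard neutrino interactions in Zee--Babu models\\
with any number of singly charged scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the non-standard neutrino interactions (NSIs)
of the Zee--Babu model and of its extensions by any number of singly
charged scalars. All NSIs form one positive $3\times3$ matrix, and the
two-loop mass formula is equivalent to a matrix inequality for it. If the
doubly charged scalar does not couple to electrons, we obtain the allowed
region in closed form. For arbitrary couplings we prove a lower bound on
NSIs that no cancellation among the scalars can evade, and that is optimal
to 3\,\% for normal mass ordering and TeV masses. In the minimal model
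every NSI parameter lies in an explicit window, matter and source NSIs
stay below $2.3\times10^{-4}$, and the scenario with all mass parameters
at 1~TeV is excluded. With two singly charged scalars and softly broken
electron number, $\mu\to e\gamma$ is absent at one loop. For inverted
ordering with a massless neutrino, this model forces $\mu$--$\tau$ NSIs
close to $10^{-3}$ if the scalars are near 2~TeV.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Neutrino oscillations show that the Standard Model is incomplete, but they
do not tell us the scale at which it must be extended. If neutrino masses
arise only from loops, this scale can be low enough to be tested. A simple
example is the Zee--Babu model~\cite{Zee,Babu}, in which a singly charged
singlet $h^+$ and a doubly charged singlet $k^{++}$ generate Majorana
masses at two loops. Its predictions for lepton flavor violation (LFV)
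were worked out in Refs.~\cite{BM,AH,Nebot,SSZ,HG,Irie}.

The exchange of $h^+$ also produces non-standard neutrino interactions
(NSIs). Ohlsson, Schwetz and Zhang~\cite{OSZ} determined their size by a
parameter scan. They found values around $10^{-3}$, within reach of a
neutrino factory, and a lower bound of order $10^{-4}$ for scalars at
1~TeV. Their most predictive case had inverted ordering (IO), while for
normal ordering (NO) no signal was guaranteed. Stronger limits on
$\mu\to e\gamma$ later reduced the estimated source NSIs to at most
$3\times10^{-4}$~\cite{HG}; see also Refs.~\cite{BDJT,Felkl}. The closest
work on lower bounds is that of Irie, Seto and Shindou~\cite{Irie}. They
set the electron couplings of $k^{++}$ to zero and obtained the minimal
$\mu\to e\gamma$ rate from the limit on $\tau\to3\mu$. For IO they found
tuned points that evade this argument, of a kind that random scans can
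miss~\cite{SSZ}.

These results rely on there being only one $h^+$, whose couplings are then
fixed by the mixing matrix up to a common factor. With several singly
charged scalars this relation is lost, and their contributions to LFV can
cancel. The model with two of them was written down in Ref.~\cite{Felkl},
where its study was left open. A particular model with three appears in
Ref.~\cite{NO}.

Here we solve the NSI problem for any number of singly charged scalars
with arbitrary masses. We derive a necessary and sufficient condition for
a set of NSI parameters to be compatible with a given neutrino mass
matrix. It yields lower bounds for the whole class of models. For the
minimal model it replaces the scans by bounds that cover all couplings,
including the tuned ones.

Section~\ref{sec:model} introduces the model and reduces its mass formula
to a matrix inequality. Section~\ref{sec:constraints} lists the
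experimental input. The bounds on NSIs are derived in
Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:summary}.

\section{The generalized Zee--Babu model and its NSIs}\label{sec:model}

We take $n$ singlets $h_i^+$ with masses $m_{h_i}$ and one singlet
$k^{++}$ with mass $m_k$. In the mass basis they interact through
\begin{align}
{\cal L}\supset{}&\sum_i f^i_{\alpha\beta}L^T_\alpha C i\sigma_2L_\beta h_i^+
+g_{\alpha\beta}\overline{e^c_\alpha}e_\beta k^{++}\nonumber\\
&-\sum_{ij}\mu_{ij}h_i^-h_j^-k^{++}+{\rm h.c.}
\end{align}
The $f^i$ are antisymmetric, while $g$ and $\mu$ are symmetric. The minimal
model has $n=1$. We write
$f^i_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}v^i_\gamma$, so that
$v^i=(f^i_{\mu\tau},-f^i_{e\tau},f^i_{e\mu})^T$, and define
\begin{equation}\label{eq:N}
u_{\alpha i}=\frac{v^i_\alpha}{(\sqrt2G_F)^{1/2}m_{h_i}}\,,\qquad
N=uu^\dagger .
\end{equation}
In the convention of Ref.~\cite{OSZ}, the tree-level NSI
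parameters~\cite{Antusch} are
\begin{equation}
\varepsilon^{\rho\sigma}_{\alpha\beta}
=\sum_i\frac{f^i_{\sigma\beta}f^{i*}_{\rho\alpha}}{\sqrt2G_Fm_{h_i}^2}
=\epsilon_{\sigma\beta\gamma}\,\epsilon_{\rho\alpha\delta}\,N_{\gamma\delta}\,.
\end{equation}
They are thus all entries of the positive semidefinite matrix $N$. Those
that act in matter ($m$) and at a muon-decay source ($s$) are
\begin{gather}
\varepsilon^m_{\mu\mu}=N_{\tau\tau}\,,\qquad
\varepsilon^m_{\tau\tau}=N_{\mu\mu}\,,\nonumber\\
\varepsilon^m_{\mu\tau}=-\varepsilon^{s*}_{\mu\tau}=-N_{\mu\tau}\,,\qquad
\varepsilon^s_{e\tau}=N_{e\tau}\,.
\end{gather}
The entry $N_{ee}=\varepsilon^{\mu\mu}_{\tau\tau}$ modifies
$\tau\to\mu\nu\bar\nu$, and $N_{e\mu}$ controls $\mu\to e\gamma$.

The neutrino mass matrix $m_\nu=(m_{\alpha\beta})$ is the standard two-loop
expression~\cite{Nebot}, summed over the two internal $h$ lines:
\begin{equation}\label{eq:mnu}
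m_\nu=16\sum_{ij}\mu_{ij}I_{ij}\,f^i\omega f^{jT},\quad
\omega_{\alpha\beta}=m_\alpha g^*_{\alpha\beta}m_\beta\,.
\end{equation}
Here $m_\alpha$ are the charged-lepton masses. Neglecting them in the
denominators, the Euclidean integral is
\begin{equation}
I_{ij}=\int\!\frac{d^4p}{(2\pi)^4}\frac{d^4q}{(2\pi)^4}
\frac{\phi_i(p)\,\phi_j(q)}{(p-q)^2+m_k^2}\,,
\end{equation}
with $\phi_i(p)=1/[p^2(p^2+m_{h_i}^2)]$. Let
${\cal J}_{ij}=768\pi^2m_{h_i}m_{h_j}I_{ij}$. The diagonal entry
${\cal J}_{ii}$ is a decreasing function of $m_k^2/m_{h_i}^2$. It equals 1
at zero and $0.57$ at one~\cite{McD,Nebot}. We denote by $J\le1$ the
largest diagonal entry, which belongs to the heaviest $h_i$.
Equation~\eqref{eq:mnu} then reads
\begin{align}
m_{\alpha\beta}&=\epsilon_{\alpha\rho\gamma}\,\epsilon_{\beta\sigma\delta}\,
\omega_{\rho\sigma}T_{\gamma\delta}\,,\label{eq:cross}\\
T_{\gamma\delta}&=\frac{\sqrt2G_F}{48\pi^2}\sum_{ij}
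u_{\gamma i}\,\mu_{ij}{\cal J}_{ij}\,u_{\delta j}\,.\label{eq:T}
\end{align}

The loop matrix has a useful positivity property. The propagator of $k$ is
positive in position space, and the Fourier transforms of the $\phi_i$ are
real and even. Hence ${\cal J}_{ij}=\int d^4x\,\psi_i(x)\psi_j(x)$ with
real functions $\psi_i$. Let $\bar\mu$ be an upper bound on the largest
singular value $\|\mu\|$. For unit vectors $\xi$ and $\zeta$, the
Cauchy--Schwarz inequality gives
\begin{align}
\Big|\sum_{ij}\xi_i\mu_{ij}{\cal J}_{ij}\zeta_j\Big|
&\le\bar\mu\Big[\sum_i|\xi_i|^2{\cal J}_{ii}
\sum_j|\zeta_j|^2{\cal J}_{jj}\Big]^{1/2}\nonumber\\
&\le\bar\mu J\,.
\end{align}
This is Schur's bound for entrywise products~\cite{HJ}. It shows that
\begin{equation}\label{eq:Lambda}
T=\Lambda\,uZu^T,\qquad \Lambda=\frac{\sqrt2G_F\,\bar\mu J}{48\pi^2}\,,
\end{equation}
where $Z$ is symmetric and $\|Z\|\le1$.

We will use the following standard fact twice. If $Q=uu^\dagger$ and $Y$ is
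symmetric, then
\begin{equation}\label{eq:lemma}
\begin{pmatrix}Q&Y\\Y^\dagger&Q^*\end{pmatrix}\succeq0
\iff Y=uZu^T
\end{equation}
for some symmetric $Z$ with $\|Z\|\le1$. The symbol $\succeq0$ means
positive semidefinite. From right to left, apply the congruence by
${\rm diag}(u,u^*)$ to the positive matrix with blocks $1,Z,Z^\dagger,1$.
Conversely, positivity puts the range of $Y$ inside that of $u$. With the
pseudoinverse $u^+$, the symmetric matrix $Z=u^+Yu^{+T}$ then satisfies
$Y=uZu^T$. The congruence by ${\rm diag}(u^+,u^{+*})$ gives $\|Z\|\le1$.

This leads to the basic statement of the paper. {\em Fix $m_\nu$, $g$,
$\bar\mu$, $m_k$ and the mass of the heaviest $h_i$. A matrix $N$ occurs
in a model with these data if and only if Eq.~\eqref{eq:cross} has a
symmetric solution $T$ with}
\begin{equation}\label{eq:block}
\begin{pmatrix}N&T/\Lambda\\T^\dagger/\Lambda&N^*\end{pmatrix}\succeq0\,.
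\end{equation}
{\em In that case $n={\rm rank}\,N\le3$ scalars of equal mass suffice.}

Necessity follows from Eqs.~\eqref{eq:Lambda} and \eqref{eq:lemma}. For
sufficiency, write $N=uu^\dagger$ with $u$ having ${\rm rank}\,N$ columns,
and obtain $Z$ from Eq.~\eqref{eq:lemma}. Give all $h_i$ the prescribed
mass, so that ${\cal J}_{ij}=J$. Read off $f^i$ from Eq.~\eqref{eq:N} and
set $\mu=\bar\mu Z$. Equation~\eqref{eq:T} then returns the required $T$.

If $\det g\ne0$, Eq.~\eqref{eq:cross} is equivalent to
$m_\nu=\det\omega\,[\tr(\omega^{-1}T)\,\omega^{-1}-\omega^{-1}T\omega^{-1}]$.
Its unique solution is
\begin{equation}
T=\frac{\tfrac12\tr(\omega m_\nu)\,\omega-\omega m_\nu\omega}{\det\omega}\,,
\end{equation}
so that Eq.~\eqref{eq:block} is an explicit test for each such $g$. In
Sec.~\ref{sec:results} we eliminate $g$ in favor of experimental limits.

\section{Experimental constraints}\label{sec:constraints}

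We evaluate each observable at leading order, using the formulas of
Refs.~\cite{Nebot,SSZ}.
\begin{itemize}
\item $\tau^-\to\ell_a^+\ell_c^-\ell_d^-$ with $a,c,d\in\{e,\mu\}$.
Relative to $\tau\to\ell\nu\bar\nu$, the rate from $k$ exchange is
$|g_{a\tau}g_{cd}|^2/[2(1+\delta_{cd})G_F^2m_k^4]$. The limit
${\rm BR}(\tau\to3\mu)<1.9\times10^{-8}$~\cite{Belle2} and the limits on
the other five modes~\cite{Belle} give
\begin{equation}\label{eq:tau}
|g_{a\tau}g_{cd}|\le b\,m_k^2\,,\quad b=7.7\times10^{-3}\,\TeV^{-2}.
\end{equation}
The one exception is $|g_{e\tau}g_{ee}|\le1.2\,b\,m_k^2$.

\item $\mu\to e\gamma$. The $h_i$ and $k$ couple to opposite chiralities
and do not interfere:
\begin{equation}
{\rm BR}=\frac{\alpha}{24\pi}\left(|N_{e\mu}|^2
+\frac{8\,|(g^\dagger g)_{e\mu}|^2}{G_F^2m_k^4}\right).
\end{equation}
The MEG~II limit of $1.5\times10^{-13}$~\cite{MEG} implies
\begin{equation}\label{eq:eta}
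|N_{e\mu}|\le\eta=3.94\times10^{-5}.
\end{equation}
The analogous $\tau$ decays restrict $N_{e\tau}$ and $N_{\mu\tau}$ only at
the level of a few percent.

\item Universality. The bounds of Ref.~\cite{SSZ} translate into
$N_{\tau\tau}<8.5\times10^{-4}$ and
$|N_{\alpha\alpha}-N_{\beta\beta}|\lesssim3\times10^{-3}$. They matter
below only for $n\ge2$.

\item Oscillations. We write $m_\nu=U^*{\rm diag}(m_1,m_2,m_3)U^\dagger$
with the standard parametrization of $U$. The $3\sigma$ ranges of
NuFit~7.0 (variant ATM-IC23)~\cite{NuFit} lie inside the box
\begin{gather}
0.287\le s_{12}^2\le0.322\,,\quad 0.44\le s_{23}^2\le0.59\,,\nonumber\\
0.0206\le s_{13}^2\le0.0241\,,\label{eq:box}\\
\Delta m^2_{21}\le7.7\times10^{-5}\,{\rm eV}^2,\nonumber\\
|\Delta m^2_{3\ell}|\ge2.46\times10^{-3}\,{\rm eV}^2.\nonumber
\end{gather}
The phase $\delta$ is left free for NO, and $\cos\delta\ge-0.875$ for IO.
Majorana phases are always free.
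\end{itemize}

For perturbativity we require $|g_{\alpha\beta}|\le g_{\max}$. Unless
stated otherwise, numerical values refer to $g_{\max}=1$, as in
Ref.~\cite{SSZ}, and to $m_k\ge1$~TeV. Naturalness and vacuum stability
restrict $\bar\mu$~\cite{BM,HG}, but we keep it as a free parameter.

\section{Analytic results for NSIs}\label{sec:results}

The results depend on the mass parameters and on $m_\nu$ mainly through
\begin{equation}
M_0^2=\bar\mu J m_k\,,\qquad \hat m=|m_{\tau\tau}m_{\mu\tau}|^{1/2},
\end{equation}
which combine into the dimensionless number
\begin{equation}\label{eq:t0}
t_0=\frac{\hat m}{\Lambda m_k\sqrt{b\,m_\mu^3m_\tau}}
=\frac{\hat m}{140\,{\rm eV}}\left(\frac{\TeV}{M_0}\right)^2.
\end{equation}

We begin with a bound that makes no assumption on the flavor structure.
{\em For every $n$, all scalar masses and all couplings,}
\begin{equation}\label{eq:floor}
(n_e+\rho\,n_\mu)^3\,(n_e+\rho'n_\tau)\ge t_0^2\,,
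\end{equation}
{\em where $n_\alpha=\sqrt{N_{\alpha\alpha}}$ and}
\begin{align}
\rho&=1.1\,\frac{m_e}{m_\mu}=5.3\times10^{-3},\nonumber\\
\rho'&=\frac{m_e}{m_\tau}\frac{g_{\max}^2}{b\,m_k^2}
=0.037\,g_{\max}^2\left(\frac{\TeV}{m_k}\right)^2.
\end{align}

To prove it, take two components of Eq.~\eqref{eq:cross}:
\begin{align}
m_{\tau\tau}&=\omega_{\mu\mu}T_{ee}-2\omega_{e\mu}T_{e\mu}
+\omega_{ee}T_{\mu\mu}\,,\nonumber\\
m_{\mu\tau}&=-\omega_{\mu\tau}T_{ee}+\omega_{e\tau}T_{e\mu}
+\omega_{e\mu}T_{e\tau}-\omega_{ee}T_{\mu\tau}\,.
\end{align}
By Eq.~\eqref{eq:block}, $|T_{\alpha\beta}|\le\Lambda n_\alpha n_\beta$.
Set $p=n_e+\rho n_\mu$,
$G=\max(|g_{\mu\mu}|,|g_{e\mu}|,|g_{ee}|/1.21)$ and
$G'=\max(|g_{\mu\tau}|,|g_{e\tau}|)$. The triangle inequality gives
\begin{align}
|m_{\tau\tau}|&\le\Lambda m_\mu^2\,G\,p^2,\nonumber\\
|m_{\mu\tau}|&\le\Lambda m_\mu m_\tau\,p
\left(G'n_e+\frac{m_e}{m_\tau}g_{\max}n_\tau\right).
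\end{align}
The six $\tau$ decays together imply $GG'\le b\,m_k^2$, and
$G\le g_{\max}$. Multiplying the two lines yields Eq.~\eqref{eq:floor}.

It follows that
\begin{equation}\label{eq:floor2}
\max_\alpha N_{\alpha\alpha}\ge0.97\,t_0\,.
\end{equation}
We show below that $\hat m>20$~meV for NO with $m_1=0$. The largest NSI
parameter then exceeds $1.3\times10^{-4}\,\TeV^2/(\bar\mu m_k)$, however
many scalars are added.

Next we determine the whole allowed region for $g_{e\alpha}=0$. These
couplings enter $m_\nu$ only together with $m_e$, and their absence removes
all $\mu$--$e$ transitions mediated by $k$. We mark the $\mu\tau$ block of
a matrix by $\perp$ and assume $\det m_\perp\ne0$. This holds for NO, and
for IO except on a set of real codimension two. Define
\begin{equation}
w=-m_\perp^{-1}\begin{pmatrix}m_{e\mu}\\m_{e\tau}\end{pmatrix},\quad
\sigma=m_{ee}-w^Tm_\perp w\,,
\end{equation}
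so that $\sigma=\det m_\nu/\det m_\perp$. Equation~\eqref{eq:cross} splits
into
\begin{gather}
m_\perp=T_{ee}\begin{pmatrix}\omega_{\tau\tau}&-\omega_{\mu\tau}\\
-\omega_{\mu\tau}&\omega_{\mu\mu}\end{pmatrix},\label{eq:split1}\\
\begin{pmatrix}T_{e\mu}\\T_{e\tau}\end{pmatrix}=T_{ee}w\,,\qquad
\tr(m_\perp T_\perp)=T_{ee}m_{ee}\,.\label{eq:split2}
\end{gather}
After rephasing $k$ we may put $T_{ee}=\Lambda t$ with $t>0$.
Equation~\eqref{eq:split1} fixes $g$, with $g\propto1/t$. The general
solution of Eq.~\eqref{eq:split2} is
\begin{equation}\label{eq:Tsol}
\frac T\Lambda=t\begin{pmatrix}1&w^T\\w&ww^T+S\end{pmatrix},\qquad
\tr(m_\perp S)=\sigma\,,
\end{equation}
where $S$ is symmetric and otherwise arbitrary.

Every limit on $g$ is now a lower limit on $t$. The decay $\tau\to3\mu$
gives exactly $t\ge t_0$. Perturbativity of $g_{\mu\mu}$ gives
$t\ge(|m_{\tau\tau}|/389\,{\rm eV})\,\TeV/(\bar\mu Jg_{\max})$, which is
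weaker unless $m_k>2.8\,g_{\max}\,(\hat m/|m_{\tau\tau}|)$~TeV. Let
$t_*\ge t_0$ be the strongest of all the limits. Scaling $T$ down
preserves Eq.~\eqref{eq:block}, so it is enough to test $t=t_*$.

For a given $N\succeq0$ with $N_{ee}>0$, define
\begin{gather}
z=\frac t{N_{ee}}\,,\quad
a=\frac1{N_{ee}}\begin{pmatrix}N_{\mu e}\\N_{\tau e}\end{pmatrix},\quad
d=w-a\,,\nonumber\\
N'=N_\perp-N_{ee}\,aa^\dagger,\qquad
Q=N'-\frac{tz}{1-z^2}\,dd^\dagger .
\end{gather}
{\em For $g_{e\alpha}=0$, the matrix $N$ is compatible with $m_\nu$ and
with the limits on $g$ if and only if, at $t=t_*$,}
\begin{gather}
z\le1\,,\qquad Q\succeq0\,,\label{eq:crit1}\\
t^2\left|\sigma+\frac{d^Tm_\perp d}{1-z^2}\right|^2
\le\tr(m_\perp^*Q^*m_\perp Q)\nonumber\\
\hspace{3.3cm}+\,2\,|\det m_\perp|\det Q\,.\label{eq:crit2}
\end{gather}
{\em For $z=1$ one needs $d=0$, and the terms containing $d$ are dropped.}
Together with the direct limits on $N$ in Sec.~\ref{sec:constraints}, these
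inequalities are the allowed NSI region of the entire class of models.

The proof is a symmetric version of the completion problem for
contractions~\cite{Parrott,DKW}, with one extra linear constraint. Apply to
Eq.~\eqref{eq:block} the congruence by ${\rm diag}(L,L^*)$, where
$L=\left(\begin{smallmatrix}1&0\\-a&1\end{smallmatrix}\right)$. It turns
$N$ into ${\rm diag}(N_{ee},N')$ and replaces $w$ by $d$ in
Eq.~\eqref{eq:Tsol}. Moving the two indices $e$ to the front, we obtain
$\left(\begin{smallmatrix}A&B^\dagger\\B&C\end{smallmatrix}\right)$ with
\begin{gather}
A=\begin{pmatrix}N_{ee}&t\\t&N_{ee}\end{pmatrix},\qquad
B=t\begin{pmatrix}0&d\\d^*&0\end{pmatrix},\nonumber\\
C=\begin{pmatrix}N'&t(dd^T+S)\\t(dd^T+S)^\dagger&N'^*\end{pmatrix}.
\end{gather}
Positivity of $A$ requires $z\le1$. For $z=1$, $B$ must annihilate the null
vector of $A$. This means $d=0$, and only $C\succeq0$ remains. For $z<1$,
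positivity is equivalent to that of the Schur complement
\begin{gather}
C-BA^{-1}B^\dagger=\begin{pmatrix}Q&Y\\Y^\dagger&Q^*\end{pmatrix},\nonumber\\
Y=t\left(S+\frac{dd^T}{1-z^2}\right).
\end{gather}
By Eq.~\eqref{eq:lemma}, this holds if and only if $Q\succeq0$ and
$Y=Q^{1/2}Z(Q^{1/2})^T$ with $Z$ symmetric and $\|Z\|\le1$. The constraint
on $S$ becomes
\begin{equation}\label{eq:trace}
\tr(XZ)=t\left(\sigma+\frac{d^Tm_\perp d}{1-z^2}\right),
\end{equation}
where $X=(Q^{1/2})^Tm_\perp Q^{1/2}$. Write the Takagi factorization
$X=V{\rm diag}(s_1,s_2)V^T$. Then $|\tr(XZ)|\le s_1+s_2$, and every value
in this disc is reached by a multiple of $Z=V^*V^\dagger$. Since
$(s_1+s_2)^2=\tr X^\dagger X+2|\det X|$, Eq.~\eqref{eq:trace} is solvable
precisely when Eq.~\eqref{eq:crit2} holds. This completes the proof.

For $g_{e\alpha}=0$ there is also a lower bound on the matter NSIs
themselves. By Eq.~\eqref{eq:Lambda}, the singular values of $T_\perp$ sum
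to at most $\Lambda\tr N_\perp$. Equation~\eqref{eq:split2} therefore
gives, for every $n$,
\begin{equation}\label{eq:matter}
\varepsilon^m_{\mu\mu}+\varepsilon^m_{\tau\tau}
\ge t_*\,\frac{|m_{ee}|}{\|m_\perp\|}\,.
\end{equation}
This ties matter NSIs to the mass $m_{ee}$ of neutrinoless double beta
decay. For IO and any $m_3$, the ratio on the right is at least
$c_{13}^2(c_{12}^2m_1/m_2-s_{12}^2)-s_{13}^2>0.3$.

We now turn to the minimal model. There $m_\nu v=0$ for any $g$, so one
neutrino $\nu_0$ is massless and $v_\alpha\propto U_{\alpha0}$~\cite{BM}.
With $R_\alpha=|U_{\alpha0}/U_{e0}|$ we have
$|N_{\alpha\beta}|=R_\alpha R_\beta N_{ee}$.
Equations~\eqref{eq:eta} and \eqref{eq:floor} confine the one free scale
to the window
\begin{gather}
c\,t_0\le N_{ee}\le\eta/R_\mu\,,\label{eq:window}\\
c=\left[(1+\rho R_\mu)^3(1+\rho'R_\tau)\right]^{-1/2}.\nonumber
\end{gather}
Conversely, $d=\sigma=0$ for such an $N$. Hence every value between $t_*$
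and $\eta/R_\mu$ is realized with $g_{e\alpha}=0$. For NO, $N_{ee}$ is the
largest entry of $N$. Equation~\eqref{eq:floor2} is therefore optimal to
3\,\% whenever $t_*=t_0\le\eta/R_\mu$.

In terms of mixing parameters,
\begin{align}
{\rm NO:}\quad R_\mu&=|c_{23}\tan\theta_{12}+s_{13}s_{23}e^{i\delta}|/c_{13}\,,\nonumber\\
R_\tau&=|s_{23}\tan\theta_{12}-s_{13}c_{23}e^{i\delta}|/c_{13}\,,\\
{\rm IO:}\quad R_\mu&=s_{23}\cot\theta_{13}\,,\quad R_\tau=c_{23}\cot\theta_{13}\,.\nonumber
\end{align}
In the box \eqref{eq:box}, NO has $R_\mu>0.290$, $R_\tau>0.308$ and
$c>0.98$. For IO, $R_\mu>4.22$, $R_\tau>4.07$ and $c>0.87$.

It remains to bound $\hat m$ for all values of the Majorana phase. For NO,
\begin{equation}
\hat m^2=m_3^2c_{13}^4c_{23}^3s_{23}
\left|1+\xi x_\tau(x_\tau+x_\mu)+\xi^2x_\tau^3x_\mu\right|,
\end{equation}
where $|\xi|=m_2/m_3$ and
\begin{align}
x_\mu&=(c_{12}\cot\theta_{23}-s_{12}s_{13}e^{i\delta})/c_{13}\,,\nonumber\\
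x_\tau&=-(c_{12}\tan\theta_{23}+s_{12}s_{13}e^{i\delta})/c_{13}\,.
\end{align}
In the box, $|\xi|<0.177$, $|x_\tau|<1.12$, $|x_\mu|<1.06$ and
$|x_\tau+x_\mu|<0.50$. The modulus thus exceeds $0.85$, and
$\hat m>20$~meV.

For IO we use $m_2>m_1>48.8$~meV. The triangle inequality gives
$|m_{\tau\tau}|\ge m_1(|U_{\tau2}|^2-|U_{\tau1}|^2)$, that is,
\begin{align}
|m_{\tau\tau}|/m_1\ge{}&\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)\nonumber\\
&+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta\,.\label{eq:IO1}
\end{align}
Likewise $|m_{\mu\tau}|\ge m_1(|P_2|-|P_1|)$ with
$P_i=U_{\mu i}U^*_{\tau i}$. Let $y=s_{23}c_{23}c_{13}^2$. Unitarity gives
$P_1+P_2=-y$ and $|P_1|+|P_2|\le(y^2+s_{13}^2)^{1/2}$. Hence
$|P_2|^2-|P_1|^2=y\,{\rm Re}(P_1-P_2)$, and
\begin{align}
\frac{|m_{\mu\tau}|}{m_1}\ge{}&\frac{y}{\sqrt{y^2+s_{13}^2}}
\big[\cos2\theta_{12}\,s_{23}c_{23}(1+s_{13}^2)\nonumber\\
&\qquad+s_{13}\sin2\theta_{12}\cos2\theta_{23}\cos\delta\big]\,.\label{eq:IO2}
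\end{align}
Taking the least favorable value of each term, we find
$|m_{\tau\tau}|>1.21$~meV, $|m_{\mu\tau}|>7.0$~meV and $\hat m>2.9$~meV.
In particular, the points with $m_{\tau\tau}=0$ that escaped $\tau\to3\mu$
in Ref.~\cite{Irie} lie outside the present ranges of the mixing angles.

\begin{table}[t]
\caption{\label{tab}Bounds on NSIs in the minimal model, in units of
$10^{-5}$, valid throughout the box \eqref{eq:box}. The lower bounds are to
be multiplied by $(\TeV/M_0)^2$. The upper bounds hold for all masses.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & Upper & \multicolumn{2}{c}{NO} & \multicolumn{2}{c}{IO}\\
 & bound & lower & upper & lower & upper\\ \hline
$\varepsilon^m_{\mu\mu}$ & $\eta R_\tau^2/R_\mu$ & 1.3 & 4.9 & 29 & 23\\
$\varepsilon^m_{\tau\tau}$ & $\eta R_\mu$ & 1.1 & 2.5 & 32 & 21\\
$|\varepsilon^{m,s}_{\mu\tau}|$ & $\eta R_\tau$ & 1.2 & 2.6 & 30 & 21\\
$|\varepsilon^s_{e\tau}|$ & $\eta R_\tau/R_\mu$ & 4.3 & 8.1 & 7.3 & 4.5
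\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the resulting bounds. The window
\eqref{eq:window} is non-empty only if
\begin{equation}\label{eq:mass}
M_0^2>1.0\,\TeV^2\ ({\rm NO})\,,\quad M_0^2>1.9\,\TeV^2\ ({\rm IO})\,.
\end{equation}
For $m_h=m_k=\mu$, the common mass must exceed 1.3~TeV for NO and 1.8~TeV
for IO. The 1~TeV benchmark of Refs.~\cite{OSZ,Irie} has
$M_0^2=0.57\,\TeV^2$ and is excluded for both orderings. This remains true
for $g_{\max}=\sqrt{4\pi}$, where the two numbers in Eq.~\eqref{eq:mass}
become 0.9 and 1.1 at $m_k=1$~TeV.

Finally, we consider two scalars. A second singlet can of course produce
large NSIs as a mere spectator. The criterion shows that it can also remove
$\mu\to e\gamma$ and make large NSIs unavoidable. Impose electron number
$L_e$ on the Yukawa couplings, with charge $0$ for $h_1^+$ and $k^{++}$
and charge $-1$ for $h_2^+$. Only $f^1_{\mu\tau}$, $f^2_{e\mu}$,
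$f^2_{e\tau}$ and $g_\perp$ are then allowed, and the cubic terms
$\mu_{12}$ and $\mu_{22}$ break $L_e$ softly. In the absence of
$h_1$--$h_2$ mixing, $N_{e\mu}=N_{e\tau}=0$. Both $\mu\to e\gamma$ and
$\tau\to e\gamma$ vanish at one loop.

Here $a=0$, $d=w$, and $N_\perp$ has rank one. Suppose that
$q=w^Tm_\perp w\ne0$. The condition $Q\succeq0$ forces
$N_\perp=\lambda\,ww^\dagger$, so $m_\nu$ fixes the flavor structure of the
matter NSIs. Equation~\eqref{eq:crit2} reduces to
\begin{equation}
\lambda\ge t_*\left[\frac{z}{1-z^2}
+\left|\frac{m_{ee}}{q}+\frac{z^2}{1-z^2}\right|\right],\quad z<1\,.
\end{equation}
Every such mass matrix is thus reproduced for all sufficiently large
$\lambda$, and for either ordering only universality limits the NSIs from
above. If the lightest neutrino is massless, then $m_{ee}=q$ and
$|w_\alpha|=R_\alpha$, and the condition is $\lambda\ge t_*/(1-z)$.

At the IO best-fit point~\cite{NuFit} one has $R_\mu R_\tau=21.6$, and
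Eqs.~\eqref{eq:IO1} and \eqref{eq:IO2} give $\hat m>10$~meV. Therefore
\begin{equation}\label{eq:two}
1.5\times10^{-3}\,\frac{\hat m}{10\,\meV}\left(\frac{\TeV}{M_0}\right)^2
\le|\varepsilon^{m,s}_{\mu\tau}|\le9.5\times10^{-4},
\end{equation}
where the upper limit comes from universality. In units of
$(\hat m/10\,\meV)\,\TeV^2$, and for $t_*=t_0$, this model is viable down
to $M_0^2\simeq1.7$. The minimal model needs $M_0^2>7.9$ at the same point.

A mixing term $m_{12}^2h_1^+h_2^-$ gives, to first order,
$|N_{e\mu}|=|m_{12}^2|\,n_en_\mu/(m_{h_1}m_{h_2})$. For diagonal entries of
$10^{-3}$, Eq.~\eqref{eq:eta} allows $|m_{12}^2|$ up to
$0.04\,m_{h_1}m_{h_2}$. We estimate the radiatively induced mixing to be of
order $\bar\mu^2/16\pi^2$ times a logarithm, so no severe tuning is needed.

\section{Discussion and summary}\label{sec:summary}

We have characterized the NSIs of Zee--Babu models with any number of
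singly charged scalars. Equation~\eqref{eq:block} is necessary and
sufficient for every $g$. For $g_{e\alpha}=0$,
Eqs.~\eqref{eq:crit1} and \eqref{eq:crit2} give the allowed region directly
in terms of the neutrino mass matrix and the limits on $g$. Three scalars
already fill this region. The lower bound \eqref{eq:floor} holds for all
couplings and survives even when $\mu\to e\gamma$ is canceled. To our
knowledge, neither the region nor such a bound was known beyond the minimal
model.

For the minimal model, the upper bounds in Table~\ref{tab} are the closed
form, with present data, of a known effect~\cite{OSZ,HG,Felkl}. For
$g_{e\alpha}=0$, the lower end of the window corresponds to the correlation
found in Ref.~\cite{Irie}. What is new there is the control of the electron
couplings and the validity over all oscillation parameters in the box. The
tuned IO solutions near 1~TeV of Refs.~\cite{SSZ,Irie} are thereby
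excluded. For NO, which current data prefer~\cite{NuFit}, the model is
predictive as well: $M_0^2\le2\,\TeV^2$ implies that
$|\varepsilon^s_{e\tau}|$ lies between $2.1\times10^{-5}$ and
$8.1\times10^{-5}$.

A near tau detector at a neutrino factory would reach
$|\varepsilon^s_{\mu\tau}|\simeq6\times10^{-4}$~\cite{TW}, about three
times the largest value in the minimal model. A signal there would rule
that model out. In the two-scalar model such a signal is possible for both
orderings. At the IO best fit with $m_3=0$, Eq.~\eqref{eq:two} guarantees
it for $M_0^2<2.5\,(\hat m/10\,\meV)\,\TeV^2$. It would come with a shift
of the Fermi constant, of the kind discussed for the Cabibbo angle
anomaly~\cite{Crivellin}.

Our results have three limitations. First, they are leading-order
statements, and running between the TeV scale and the lepton masses will
shift the numbers somewhat. Second, sufficiency refers to the constraints
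of Sec.~\ref{sec:constraints}. Further conditions, such as loop-induced
$\mu\to3e$, $\mu$--$e$ conversion or vacuum stability, can shrink the
region but cannot weaken our bounds. Third, the formulas allow any lightest
neutrino mass, but the numerical limits on $\hat m$ assume that it
vanishes.

\begin{thebibliography}{99}
\bibitem{Zee} A.~Zee, Nucl.\ Phys.\ B {\bf 264}, 99 (1986).
\bibitem{Babu} K.~S.~Babu, Phys.\ Lett.\ B {\bf 203}, 132 (1988).
\bibitem{BM} K.~S.~Babu and C.~Macesanu, Phys.\ Rev.\ D {\bf 67}, 073010 (2003).
\bibitem{AH} D.~Aristizabal Sierra and M.~Hirsch, JHEP {\bf 12}, 052 (2006).
\bibitem{Nebot} M.~Nebot, J.~F.~Oliver, D.~Palao and A.~Santamaria,
Phys.\ Rev.\ D {\bf 77}, 093013 (2008).
\bibitem{SSZ} D.~Schmidt, T.~Schwetz and H.~Zhang, Nucl.\ Phys.\ B {\bf 885}, 524 (2014).
\bibitem{HG} J.~Herrero-Garcia, M.~Nebot, N.~Rius and A.~Santamaria,
Nucl.\ Phys.\ B {\bf 885}, 542 (2014).
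\bibitem{Irie} Y.~Irie, O.~Seto and T.~Shindou, arXiv:2104.09628.
\bibitem{OSZ} T.~Ohlsson, T.~Schwetz and H.~Zhang, arXiv:0909.0455.
\bibitem{BDJT} K.~S.~Babu, P.~S.~B.~Dev, S.~Jana and A.~Thapa, arXiv:1907.09498.
\bibitem{Felkl} T.~Felkl, J.~Herrero-Garc\'ia and M.~A.~Schmidt, arXiv:2102.09898.
\bibitem{NO} T.~Nomura and H.~Okada, arXiv:1803.04795.
\bibitem{Antusch} S.~Antusch, J.~P.~Baumann and E.~Fern\'andez-Mart\'inez, arXiv:0807.1003.
\bibitem{McD} K.~L.~McDonald and B.~H.~J.~McKellar, hep-ph/0309270.
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, {\em Topics in Matrix Analysis}
(Cambridge University Press, 1991), Ch.~5.
\bibitem{Belle2} Belle II Collaboration, JHEP {\bf 09}, 062 (2024).
\bibitem{Belle} K.~Hayasaka {\em et al.}, Phys.\ Lett.\ B {\bf 687}, 139 (2010).
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{NuFit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni,
I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
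\bibitem{Parrott} S.~Parrott, J.\ Funct.\ Anal.\ {\bf 30}, 311 (1978).
\bibitem{DKW} C.~Davis, W.~M.~Kahan and H.~F.~Weinberger,
SIAM J.\ Numer.\ Anal.\ {\bf 19}, 445 (1982).
\bibitem{TW} J.~Tang and W.~Winter, arXiv:0903.3039.
\bibitem{Crivellin} A.~Crivellin, F.~Kirk, C.~A.~Manzari and L.~Panizzi, arXiv:2012.09845.
\end{thebibliography}

\end{document}
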